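\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\fq}{\operatorname{fq}}
\newcommand{\dax}{\operatorname{dax}}
\newcommand{\Dax}{\operatorname{Dax}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\Map}{\operatorname{Map}}

\begin{document}

\title{Light bulb theorems for disks with an interior dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study homotopic disks properly embedded in a compact $4$-manifold $X$ with a common dual sphere $G$ in the interior of $X$. When $G$ is $\pi_1$-negligible, we show that the Freedman-Quinn invariant is the only obstruction to smooth isotopy, which removes the self-referential tubes from Schwartz's light bulb theorem. For arbitrary $G$, we give a complete criterion for isotopy supported away from $G$. We also extend the Dax invariant by a term with values in $\pi_2(X)$, and use it to find infinitely many homotopic, pairwise non-isotopic disks with a common dual and vanishing Dax invariant. This answers a question of Kosanovi\'c and Teichner in the negative.
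\end{abstract}

\maketitle

\setcounter{section}{-1}
\parskip 2pt

\section{Introduction and Motivation}

This paper concerns the isotopy problem for homotopic disks $D_0$ and $D_1$, properly embedded in a smooth, compact, oriented $4$-manifold $X$, that have a common dual sphere $G$. For spheres in place of disks, the problem was solved by Gabai \cite{G1} and Schneiderman-Teichner \cite{ST}, and the only obstruction is the invariant $\fq$ of Freedman and Quinn \cite{FQ}. For disks whose dual lies in $\partial X$, Gabai \cite{G2} found a finer obstruction, the Dax invariant, and Kosanovi\'c-Teichner \cite{KT} proved that it is complete. Their theorem has since been extended to topological disks by Cha-Kim \cite{CK} and to several disks by Liu \cite{Liu}, always with duals in the boundary.

Less is known when $G$ lies in the \emph{interior} of $X$. Schwartz \cite[Theorem 0.2]{S} proved that if $G$ is $\pi_1$-negligible and $\fq(D_0,D_1)=0$, then $D_1$ is isotopic to a disk obtained from $D_0$ by adding self-referential tubes. This leaves undecided whether $D_1$ is isotopic to $D_0$. She also asks whether some light bulb theorem holds without the hypothesis on $G$. Kosanovi\'c and Teichner state as an open problem, directly after \cite[Theorem 1.1]{KT}, whether the Dax invariant remains complete for interior duals.

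Our first result shows that the tubes in Schwartz's theorem can always be removed.

\begin{theorem}\label{negligible}
Let $D_0$ and $D_1$ be homotopic disks in $X$ with a common $\pi_1$-negligible dual $G$. The following are equivalent.
\begin{enumerate}
\item $\fq(D_0,D_1)=0$.
\item $\Dax(D_0,D_1)=0$.
\item $D_0$ and $D_1$ are smoothly isotopic rel boundary.
\item $D_0$ and $D_1$ are smoothly isotopic rel boundary and away from $G$.
\end{enumerate}
Moreover, for fixed $D_0$ and $G$, every element of the target of $\fq$ is equal to $\fq(D_0,D_1)$ for some such $D_1$.
\end{theorem}

In particular, for these duals homotopy implies isotopy whenever $\pi_1(X)$ has no elements of order two. We deduce Theorem \ref{negligible} from a light bulb theorem with no hypothesis on the dual, which answers Schwartz's question. It uses an invariant $\Dax_G$ with values in a quotient of $\Z[\pi_1(X-G)\setminus 1]$, given in Definition \ref{daxG}.

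\begin{theorem}\label{general}
Let $D_0$ and $D_1$ be disks in $X$ with a common dual $G$, which agree near $G$. They are smoothly isotopic rel boundary and away from $G$ if and only if they are homotopic rel boundary and away from $G$, and $\Dax_G(D_0,D_1)=0$.
\end{theorem}

One would like to replace $\Dax_G$ by the ordinary Dax invariant, at the price of letting the isotopy cross $G$. This is impossible, so the problem of Kosanovi\'c and Teichner has a negative answer.

\begin{theorem}\label{counter}
Let $X$ be obtained by plumbing two copies of $S^2\times D^2$ at two points of opposite sign and taking the boundary sum with $S^1\times D^3$. Then $X$ contains infinitely many disks with a common dual $G$ such that any two are homotopic rel boundary and away from $G$ and have vanishing Dax invariant, but no two are isotopic rel boundary in $X$, even topologically.
\end{theorem}

Thus the Dax invariant is complete for boundary duals and for $\pi_1$-negligible duals, but not for all duals. A related hypothesis in Gabai's theorem for surfaces of positive genus was shown to be necessary by Lin-Wu-Xie-Zhang \cite{LWXZ}. Their surfaces are distinguished by a version of the Dax invariant, whereas ours require a further obstruction.

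That obstruction is introduced in Section \ref{prelim}, and its indeterminacy is studied in Section \ref{modify}. We prove Theorem \ref{counter} in Section \ref{examples}, and Theorems \ref{general} and \ref{negligible} in Section \ref{convert}. The latter two proofs combine a trick of Cerf, as used in \cite{KT,KT2}, with Kosanovi\'c's work \cite{K} on loops of circles. We do not obtain a general classification up to isotopies that cross a non-negligible dual; see Question \ref{q}.

\section{Preliminaries}\label{prelim}

Throughout, $X$ is connected, and a \bit{disk} is a smooth proper embedding $D^2\to X$. Disks being compared agree near $\partial D^2$, and all homotopies and isotopies are rel boundary. We write $\pi=\pi_1(X)$, with basepoint on the common boundary of the disks, and $\bar g=g^{-1}$. Disks and homotopies have preferred lifts to the universal cover $\wt X$, denoted by a tilde. We identify $\pi_2(X)$ with $H_2(\wt X)$, and write $u\cdot v\in\Z$ for intersection numbers in $\wt X$.

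\subsection{Dual spheres}

\begin{definition}
A \bit{dual} for a disk is an embedded $2$-sphere $G$ with trivial normal bundle that meets the disk transversally in one point. It is \bit{$\pi_1$-negligible} if $\pi_1(X-G)\to\pi_1(X)$ is an isomorphism.
\end{definition}

From now on $G$ lies in the interior of $X$. Fix a neighborhood $\nu G=S^2\times D^2$ and let $E$ be the closure of its complement. Homotopic disks with dual $G$ meet it with the same sign. After isotopies through disks dual to $G$, we may therefore assume that they agree near $\nu G$, and that each meets $\nu G$ by mapping $\frac12D^2$ linearly onto a fiber $\{z\}\times D^2$. We always make this normalization. A homotopy or isotopy is \bit{away from $G$} if it is stationary on $\frac12D^2$ and carries the rest of $D^2$ into $E$. The size of $\nu G$ plays no role, since it can be changed by a radial stretch.

\subsection{Double curves}

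Let $h:I\times D^2\to X$ be a homotopy between disks. For $g\in\pi\setminus1$, put
$$L_g(h)=\{(t,x,y)\in I\times D^2\times D^2 : \wt h_t(x)=g\,\wt h_t(y)\}.$$
This set contains no point with $x=y$, because $g$ acts freely, and no point with $t\in\{0,1\}$. After a small perturbation, $h$ sends the interior of $D^2$ to the interior of $X$ and each $L_g(h)$ is cut out transversally. It is then a closed $1$-manifold, and it is empty for all but finitely many $g$. We give it the preimage orientation, normalized so that $t$ increases at positive intersections of $\wt h_t$ with $g\wt h_t$.

\begin{definition}\label{wtheta}
The \bit{winding number} $w_g(h)\in\Z$ is the degree of the map $L_g(h)\to S^1$ sending $(t,x,y)$ to $(y-x)/|y-x|$. Next, project $L_g(h)$ to $I\times D^2$ by $(t,x)$ and by $(t,y)$, and choose $2$-chains $F$ and $F'$ bounded by the two images. Then $\wt h(F)-g\wt h(F')$ is a cycle, and we call its homology class $\theta_g(h)\in H_2(\wt X)$ the \bit{double curve class}. It does not depend on $F$ or $F'$, since $I\times D^2$ is contractible.
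\end{definition}

These quantities are extracted from the bordism class of the double curves, in the sense of Dax \cite{D} and Hatcher-Quinn \cite{HQ}. The idea of attaching an element of $\pi_2$ to a circle of intersections also appears in the work of Hatcher and Wagoner \cite{HW} on pseudo-isotopy.

\begin{lemma}\label{invariance}
Both $w_g(h)$ and $\theta_g(h)$ depend only on the homotopy class of $h$ rel $\partial(I\times D^2)$. They are additive under concatenation, and they vanish if $h$ is a smooth or topological isotopy. Also $w_{\bar g}(h)=w_g(h)$.
\end{lemma}

\begin{proof}
A generic deformation $H$ from $h$ to $h'$ gives an oriented cobordism $V$ from $L_g(h)$ to $L_g(h')$, on which $x\ne y$. Hence the winding numbers agree. Each of the two projections of $V$ to $I\times I\times D^2$, capped off by the chains of Definition \ref{wtheta}, is a $2$-cycle and so a boundary. Apply $\wt H$ to the first cycle and $g\wt H$ to the second, and subtract. The contributions of $V$ cancel, and this shows that $\theta_g(h)=\theta_g(h')$.

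Additivity is immediate. If each $h_t$ is injective, then every $L_g(h)$ is empty, and by compactness this persists under small perturbations. Finally, exchanging $x$ and $y$ is an orientation preserving diffeomorphism from $L_g(h)$ to $L_{\bar g}(h)$. It changes the map to $S^1$ by the antipodal map, which has degree one.
\end{proof}

\subsection{The Dax invariant and self-referential disks}

Set
$$\Delta(h)=\sum_{g\ne1}w_g(h)\,g\in\Z[\pi\setminus1].$$
View $D^2$ as a square $J\times K$ foliated by arcs parallel to $K$. We can compute $w_g(h)$ by counting the points of $L_g(h)$ at which $y-x$ points in the positive $K$ direction. These are the double points of the $2$-parameter family of arcs determined by $h$, with their two preimages ordered along the arc. So, up to an overall sign convention, $\Delta(h)$ is the Dax invariant of $h$ as defined in \cite{G2,KT,S}; compare \cite[Section 5]{S}.

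Let $T\subset\pi$ be the set of elements of order two. Following \cite{KT,S}, let $\fq(h)\in\Z_2[T]$ be obtained from $\Delta(h)$ by reducing the coefficients of $T$ modulo $2$ and discarding the others. Homotopy classes of self-homotopies of a disk $D$ form a group isomorphic to $\pi_3(X)$. We write $h_\beta$ for the self-homotopy corresponding to $\beta\in\pi_3(X)$, and $\dax(\beta)=\Delta(h_\beta)$.

\begin{definition}
Let $h$ be a homotopy from $D_0$ to $D_1$. The \bit{Dax invariant} $\Dax(D_0,D_1)$ and the \bit{Freedman-Quinn invariant} $\fq(D_0,D_1)$ are the classes of $\Delta(h)$ and $\fq(h)$, modulo the values they take on self-homotopies of $D_0$. The \bit{extended Dax invariant} is the class of
$$\big(w_g(h),\theta_g(h)\big)_{g\ne1}\in\bigoplus_{g\ne1}\big(\Z\oplus H_2(\wt X)\big),$$
again modulo the values taken on self-homotopies of $D_0$.
\end{definition}

By Lemma \ref{invariance}, all three are independent of $h$ and vanish for isotopic disks.

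\begin{example}\label{selfref}
We recall Gabai's construction \cite{G2}. Take a $3$-ball $B$ disjoint from a disk $D$, and an arc from $D$ to $\partial B$ that pierces the interior of $B$ once. The final part of the arc, closed up in $B$ and joined to $D$ along the initial part, is a loop representing some $g\in\pi$. Tubing $D$ to $\partial B$ along the arc adds a \bit{self-referential tube} with label $\pm g$, according to the sign of the piercing. For $\omega\in\Z[\pi]$, a \bit{self-referential disk} $D_\omega$ is obtained by adding one such tube for each term of $\omega$. If $D$ has a dual $G$, we choose the balls and arcs outside $\nu G$, so that $G$ is dual to $D_\omega$ as well.

Pulling the tubes out of the balls and retracting them gives a homotopy away from $G$, whose reverse from $D$ to $D_\omega$ we call $h^\omega$. Let $\mathcal D:\Z[\pi]\to\Z[\pi\setminus1]$ be the homomorphism with $\mathcal D(1)=0$ and $\mathcal D(g)=g+\bar g$ otherwise. Then
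\begin{equation}\label{tube}
\Delta(h^\omega)=\pm\mathcal D(\omega)\qquad\text{and}\qquad\theta_g(h^\omega)=0\ \text{ for all } g\neq1,
\end{equation}
where the sign depends only on conventions. The first formula is the calculation of \cite[Theorem 4.9]{G2}; see also \cite[Section 5]{S}. It reflects the fact that a meridian of each tube winds once around the point of $\partial B$ through which the tube is pulled. For the second, note that $h^\omega$ takes place in a neighborhood of the union of $D$ with the arcs and balls. The preimage of this neighborhood in $\wt X$ is homotopy equivalent to a graph, so it has no second homology.
\end{example}

\section{Modifying homotopies}\label{modify}

Two homotopies between the same disks differ by some $h_\beta$. We first compute the effect of this modification when $\beta$ is a composite
$$S^3\xrightarrow{\ \rho\ }S^2_1\vee\dots\vee S^2_r\xrightarrow{\ u_1\vee\dots\vee u_r\ }X,\qquad u_i\in\pi_2(X).$$
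Let $n_{ij}=n_{ji}$ be the linking number of the preimages under $\rho$ of two distinct regular values, one in $S_i^2$ and one in $S_j^2$. For instance, up to sign the Whitehead product $[u_1,u_2]$ has $n_{12}=1$ and $n_{11}=n_{22}=0$. For Whitehead products, the first formula below is due to Kosanovi\'c-Teichner \cite{KT}.

\begin{lemma}\label{formula}
For the self-homotopy $h_\beta$ of a disk $D$ and every $g\ne1$,
\begin{align*}
w_g(h_\beta)&=\sum_{i,j}n_{ij}\,(u_i\cdot gu_j),\\
\theta_g(h_\beta)&=\sum_{i,j}n_{ij}\Big((u_i\cdot g\wt D)\,u_j-(\wt D\cdot gu_i)\,gu_j\Big).
\end{align*}
In particular, $\fq(h_\beta)=0$.
\end{lemma}

\begin{proof}
Begin by collapsing a round disk $U\subset\operatorname{int}D^2$ to a point, and end by undoing the collapse. These steps take place in the image of $D$, so they contribute nothing to $L_g$. In between, $h_\beta$ is stationary outside $I\times U$, and on $I\times U$ it is given by $\rho$ followed by the $u_i$.

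Represent the $u_i$ by immersed spheres joined to $D$ by whiskers, all in general position. Then $\wt h_\beta$ factors through a map
$$\kappa:D^2\vee S^2_1\vee\dots\vee S_r^2\to\wt X.$$
There are finitely many pairs $(x,y)$ with $\kappa(x)=g\kappa(y)$. Each is a transverse intersection of surfaces, with a sign $\epsilon(x,y)$, and no pair has both points in $D^2$.

We may assume that $x$ and $y$ are regular values, with preimages $C_x,C_y\subset I\times D^2$. Orient these so that $t$ increases where the local degree is positive. If $x\in S_i^2$, then $C_x$ is a link in $I\times U$. If $x\in D^2$, then $C_x$ is a vertical arc outside $I\times U$. Let $m_x$ be the algebraic number of points of $C_x$ at a generic time, so that $m_x=0$ for a link and $m_x=1$ for an arc. For generic $\rho$, the function $t$ has no common critical value on $C_x$ and $C_y$, and
$$L_g(h_\beta)=\bigsqcup_{(x,y)}\epsilon(x,y)\;C_x\times_I C_y .$$
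Here the fiber product is oriented so that the sign of $dt$ is the product of its signs on the two factors.

If $x\in S_i^2$ and $y\in S^2_j$, then the winding number of $C_x\times_IC_y$ counts with sign the crossings of one link over the other in a planar projection. It is therefore the linking number $n_{ij}$. If one of the two factors is a vertical arc, then the map to $S^1$ misses a direction and has degree zero. Summing over all pairs gives the first formula.

The projection of $C_x\times_IC_y$ to $C_x$ has degree $m_y$ on every component, and the projection to $C_y$ has degree $m_x$. A projection of degree zero bounds a chain inside $C_x$ or $C_y$, and $\wt h_\beta$ sends this chain to a point. So only two kinds of pairs contribute to $\theta_g$. If $x\in S_i^2$ and $y\in D^2$, we may take for $F$ a Seifert surface of $C_x$. Its image has degree $n_{ij}$ on $S_j^2$, so the pair contributes $\epsilon(x,y)\sum_jn_{ij}u_j$. In the same way, a pair with $x\in D^2$ and $y\in S_i^2$ contributes $-\epsilon(x,y)\sum_jn_{ij}\,gu_j$ through $F'$. This proves the second formula.

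Finally, suppose that $g\in T$. Then $u_i\cdot gu_j=u_j\cdot gu_i$, so the terms of $w_g$ with $i\ne j$ occur in equal pairs. Each $u_i\cdot gu_i$ is even, because exchanging $x$ and $y$ is a free involution of the pairs that it counts. Hence $w_g(h_\beta)$ is even.
\end{proof}

We now use a $\pi_1$-negligible dual to improve a given homotopy. Let $D_0$ and $D_1$ have a common dual $G$, and let $\alpha_i\subset E$ be the image under $D_i$ of the radial arc from the basepoint to $\frac12D^2$. Suppose that the disks agree near this arc, and write $\alpha=\alpha_0=\alpha_1$. Choose a thin neighborhood $\nu\alpha$ that meets each disk only in their common strip, and put
$$M=E-\nu\alpha,\qquad Q=D_0^{-1}(M)=D_1^{-1}(M).$$
Then $\pi_1(M)=\pi_1(E)$, and $Q$ is a square with radial and angular coordinates. A homotopy is \bit{supported in $M$} if it is stationary outside $Q$ and carries $Q$ into $M$.

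The next lemma sharpens \cite[Lemma 2.1]{S}.

\begin{lemma}\label{improve}
Let $D_0$ and $D_1$ be homotopic disks with a common $\pi_1$-negligible dual $G$, and suppose that $\fq(D_0,D_1)=0$. After an isotopy of $D_1$ away from $G$, the disks agree near $\alpha$ and are related by a homotopy $h$ supported in $M$, with $\Delta(h)=\mathcal D(\omega)$ for some $\omega\in\Z[\pi]$.
\end{lemma}

\begin{proof}
Each of $\wt D_0$ and $\wt D_1$ meets exactly one lift of $G$, in one point. By homotopy invariance of intersection numbers, they meet the same lift. Hence the lifts of $\alpha_0$ and $\alpha_1$ have the same endpoints, and the arcs are homotopic rel endpoints in $X$. As $G$ is $\pi_1$-negligible, they are homotopic in $E$, and so isotopic in $E$ by general position. Extend this isotopy to arrange that $\alpha_0=\alpha_1$. The disks now determine two normal vector fields along $\alpha$, which are homotopic rel endpoints because $\pi_1(S^2)=0$. A further isotopy therefore makes the disks agree near $\alpha$.

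Write $\nu G=(S^2_+\times D^2)\cup(S^2_-\times D^2)$, where the hemisphere $S^2_+$ is centered at $z$. The union of $\nu\alpha$ with $S_+^2\times D^2$ is a $4$-ball meeting $\partial X$ in a $3$-ball, and deleting it does not change the homotopy type of $X$. What remains is $M$ together with the $2$-handle $S^2_-\times D^2$, attached along a meridian of $G$. This meridian is null-homotopic in $M$, so $X\simeq M\vee S^2$, compatibly with the inclusion of $M$. It follows that
$$\pi_2(M)\to\pi_2(X)\ \text{ is injective,}\qquad H_3(\wt M)\to H_3(\wt X)\ \text{ is an isomorphism.}$$

The sphere formed by $D_0|_Q$ and $D_1|_Q$ is null-homotopic in $X$, and hence in $M$. So there is a homotopy $h'$ from $D_0$ to $D_1$ supported in $M$. Since $\fq(D_0,D_1)=0$, there is $\beta\in\pi_3(X)$ with $\fq(h_\beta)+\fq(h')=0$. The Hurewicz map $\pi_3(M)\to H_3(\wt M)$ is onto, so $\beta=\beta_1+\beta_2$, where $\beta_1$ comes from $\pi_3(M)$ and $\beta_2$ maps to zero in $H_3(\wt X)$. By Whitehead's exact sequence \cite{W}, the class $\beta_2$ factors through a wedge of $2$-spheres. Thus $\fq(h_{\beta_2})=0$ by Lemma \ref{formula}.

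Let $h$ be the concatenation of $h_{\beta_1}$ and $h'$. It can be taken to be supported in $M$, and $\fq(h)=0$. We have $w_g(h)=w_{\bar g}(h)$ for all $g$, and $w_g(h)$ is even when $g=\bar g$. This says exactly that $\Delta(h)$ lies in the image of $\mathcal D$.
\end{proof}

\section{Self-referential disks with a common dual}\label{examples}

In this section, $X$ is the manifold of Theorem \ref{counter}. Let $G$ and $S$ be the cores of the two copies of $S^2\times D^2$. They have trivial normal bundles and meet in two points of opposite sign. Let $D$ be a fiber of the first copy, chosen away from the plumbing regions and the boundary sum. Then $G$ is a dual for $D$, and $S$ is disjoint from $D$.

The manifold $X$ is homotopy equivalent to $(G\cup S)\vee S^1$. Its fundamental group $\pi$ is free on two generators: a loop $c$ through the two plumbing points, and the core $d$ of $S^1\times D^3$. The cover $\wt X$ is homotopy equivalent to a wedge of $2$-spheres, and $H_2(\wt X)$ has as a basis the translates $p\wt G$ and $p\wt S$, for $p\in\pi$. We choose the lifts and orientations so that
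\begin{equation}\label{numbers}
\wt G\cdot p\wt D=\begin{cases}1&p=1,\\0&\text{otherwise,}\end{cases}
\qquad
\wt G\cdot p\wt S=\begin{cases}1&p=1,\\-1&p=c,\\0&\text{otherwise,}\end{cases}
\end{equation}
while $\wt S\cdot p\wt D=\wt G\cdot p\wt G=\wt S\cdot p\wt S=0$ for all $p$.

We construct integer valued functions of the extended Dax invariant. Let $\psi:\Z^3\to\Z$ be any function that changes sign when two of its arguments are exchanged, and is unchanged when the same integer is added to all three. The values $\psi(0,i,i+j)$ for $i,j\ge1$ can be prescribed arbitrarily. Let $\chi:\pi\to\Z$ be the exponent sum of $d$.

For a word $g=x_1\cdots x_k$ in the letters $c^{\pm1}$ and $d^{\pm1}$, define
$$\varphi(g)=\sum_{i\,:\;x_i=c^{\epsilon}}\epsilon\;\psi\big(0,\chi(x_1\cdots x_i),\chi(g)\big).$$
Inserting a cancelling pair of letters does not change this sum, so $\varphi$ is a function on $\pi$. We extend it linearly to $\Z[\pi]$. It satisfies $\varphi(1)=0$, and for all $g,p,q\in\pi$,
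\begin{equation}\label{phi}
\varphi(\bar g)=\varphi(g),\qquad \varphi(pc\bar q)-\varphi(p\bar q)=\psi\big(0,\chi(p),\chi(p\bar q)\big).
\end{equation}
The second identity is immediate from the definition. For the first, a letter contributing $\epsilon\,\psi(0,m,n)$ to $\varphi(g)$ contributes
$$-\epsilon\,\psi(0,m-n,-n)=-\epsilon\,\psi(n,m,0)=\epsilon\,\psi(0,m,n)$$
to $\varphi(\bar g)$.

Next, define homomorphisms $\Psi_g:H_2(\wt X)\to\Z$ by
$$\Psi_g(q\wt G)=0,\qquad \Psi_g(q\wt S)=\psi\big(0,\chi(g),\chi(g\bar q)\big),$$
and note that $\Psi_1=0$. For a homotopy $h$ between disks in $X$, set
$$\Phi(h)=\varphi(\Delta(h))+\sum_{g\ne1}\Psi_g(\theta_g(h))\in\Z.$$

\begin{lemma}\label{vanish}
$\Phi(h)=0$ for every self-homotopy $h$ of $D$.
\end{lemma}

\begin{proof}
Every $\beta\in\pi_3(X)$ factors through a wedge of finitely many spheres $u_i$ from our basis of $H_2(\wt X)$. By Lemma \ref{formula}, we have $\Phi(h_\beta)=\sum_{i,j}n_{ij}\,b(u_i,u_j)$, where
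$$b(u,v)=\sum_{g\in\pi}\Big(\varphi(g)\,(u\cdot gv)+(u\cdot g\wt D)\,\Psi_g(v)-(\wt D\cdot gu)\,\Psi_g(gv)\Big).$$
The term with $g=1$ may be included because it is zero. Since the matrix $(n_{ij})$ is symmetric, it suffices to show that $b$ is antisymmetric on basis elements.

By \eqref{numbers} and the definition of $\Psi_g$, both $b(p\wt G,q\wt G)$ and $b(p\wt S,q\wt S)$ are zero. For the mixed terms, write $m=\chi(p)$, $n=\chi(q)$ and $k=\psi(0,m,m-n)$. Then \eqref{numbers} and \eqref{phi} give
$$b(q\wt S,p\wt G)=\varphi(q\bar p)-\varphi(q\bar c\bar p)=-k,$$
and
\begin{align*}
b(p\wt G,q\wt S)&=\varphi(p\bar q)-\varphi(pc\bar q)+\Psi_p(q\wt S)-\Psi_{\bar p}(\bar pq\wt S)\\
&=-k+k-\psi(0,-m,-n).
\end{align*}
Finally, $\psi(0,-m,-n)=\psi(m,0,m-n)=-k$. So $b(p\wt G,q\wt S)=k$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $\Omega\subset\Z[\pi]$ be the free abelian group of infinite rank with basis
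$$\omega_{ij}=d^{\,i}c\,d^{\,j}-d^{\,i+j},\qquad i,j\ge1.$$
Choose a self-referential disk $D_\omega$ for each $\omega\in\Omega$. By Example \ref{selfref}, all of these disks have dual $G$ and are homotopic to $D$ away from $G$.

Apply Lemma \ref{formula} to the Whitehead product $\beta$ of $p\wt G$ and $q\wt S$, with its sign chosen so that $n_{12}=1$. By \eqref{numbers},
\begin{equation}\label{whitehead}
\dax(\beta)=\mathcal D(p\bar q-pc\bar q).
\end{equation}
Taking $p=d^{\,i}$ and $q=d^{-j}$ shows that $\mathcal D(\omega_{ij})\in\dax(\pi_3(X))$. By \eqref{tube} and additivity, $\Dax(D_\omega,D_{\omega'})=0$ for all $\omega,\omega'\in\Omega$.

Now suppose that $D_\omega$ and $D_{\omega'}$ are smoothly or topologically isotopic. Following $h^\omega$ by the isotopy and then by the reverse of $h^{\omega'}$ gives a self-homotopy of $D$. Lemmas \ref{invariance} and \ref{vanish} then give $\Phi(h^\omega)=\Phi(h^{\omega'})$. On the other hand, \eqref{tube} and \eqref{phi} give $\Phi(h^\omega)=\pm2\varphi(\omega)$, and the same formula holds for $\omega'$ with the same sign. Hence $\varphi(\omega-\omega')=0$ for every choice of $\psi$. Since the values $\varphi(\omega_{ij})=\psi(0,i,i+j)$ are arbitrary, we conclude that $\omega=\omega'$.
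\end{proof}

\begin{remark}
The self-homotopy in \eqref{whitehead} cancels the Dax invariant of the tubes. However, since $G$ meets $D$, it leaves behind the double curve classes $\theta_p=q\wt S$ and $\theta_{\bar p}=-\bar pq\wt S$ when $p\neq1$. This cannot happen for a dual in the boundary, which has zero intersection number with every sphere, so that the corresponding Whitehead products do not affect $\Delta$ at all.
\end{remark}

\section{Converting homotopies to isotopies}\label{convert}

Let $X$ be arbitrary again, and let $D_0$ and $D_1$ be disks with a common dual $G$ that agree near $\nu G$. Surger $G$ to obtain
$$Y=E\cup(D^3\times S^1),\qquad \gamma=\{0\}\times S^1.$$
Then $\pi_1(Y)=\pi_1(X-G)$, and $\gamma$ represents a meridian of $G$. The part of $D_i$ in $E$, extended by the radial annulus $[0,z]\times S^1\subset D^3\times S^1$, is an embedded annulus
$$A_i:S^1\times[0,1]\to Y$$
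running from $\partial D_i$ to $\gamma$. We parametrize it using polar coordinates on $D^2$. The two annuli agree on $S^1\times[0,\delta]$ for some $\delta>0$. They also agree on a collar $C=S^1\times[1-\varepsilon,1]$, which we take to be the radial part of each annulus in a slight enlargement of $D^3\times S^1$.

Starting from $\gamma$, follow the circles $A_0(\,\cdot\,,s)$ down to $s=\delta$, and return along the circles $A_1(\,\cdot\,,s)$. This defines an element
$$\ell(D_0,D_1)\in\pi_1(\Emb(S^1,Y),\gamma).$$
Let $e(D_i)$ be the normal Euler number of $D_i$, relative to a fixed framing of the common boundary. The following lemma is the analog for annuli of the results of \cite{KT,KT2} on half-disks, and it rests on the same trick of Cerf.

\begin{lemma}\label{cerf}
The disks $D_0$ and $D_1$ are isotopic away from $G$ if and only if $\ell(D_0,D_1)=1$ and $e(D_0)=e(D_1)$.
\end{lemma}

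\begin{proof}
An isotopy away from $G$ preserves $e$ and deforms $\ell(D_0,D_1)$ to the trivial loop $\ell(D_0,D_0)$. We prove the converse in three steps.

{\bf Step 1:} Let $\Emb^+$ be the space of embedded circles in the interior of $Y$ with a nowhere zero normal vector field. The fields $\partial_sA_i$ lift $\ell(D_0,D_1)$ to a loop $\ell^+$ in $\Emb^+$. We claim that $\ell^+$ is null-homotopic.

Forgetting the vector field is a fibration with fiber $\Map(S^1,S^2)$, whose fundamental group is $\pi_2(S^2)=\Z$. Since $\ell(D_0,D_1)=1$, the loop $\ell^+$ comes from some integer $k$ in this group. Any loop in $\Emb^+$ determines an oriented plane bundle over the torus, normal to both the circles and the vector fields. Its Euler number is a homotopy invariant of the loop. For the loop given by $k$, this bundle is the pullback of $TS^2$ by a map of degree $k$, and its Euler number is $\pm2k$. For $\ell^+$, the bundle is obtained by gluing the normal bundles of $A_0$ and $A_1$, and its Euler number is $\pm(e(D_1)-e(D_0))=0$. So $k=0$.

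{\bf Step 2:} Shrink $A_0$ along itself until it lies in the common collar $A_0(S^1\times[0,\delta])$, and then expand it along $A_1$. This gives a path of embedded annuli $A^u$ from $A_0$ to $A_1$, fixed near $S^1\times\{0\}$. Their restrictions to $C$ form a loop in the space of embeddings of $C$ in the interior of $Y$. Taking the $1$-jet along $S^1\times\{1\}$ is a weak equivalence from this space to $\Emb^+$, and it carries the loop to $\ell^+$. So the loop is null-homotopic.

Apply the parametrized isotopy extension theorem to a null-homotopy. We obtain diffeomorphisms $f_u$ of $Y$, supported in its interior, such that $f_0=f_1=\mathrm{id}$ and $f_u\circ A^u$ is independent of $u$ on $C$. Thus $A_0$ and $A_1$ are isotopic in $Y$ rel $C$ and rel boundary.

{\bf Step 3:} By compactness, the moving part of this isotopy misses a thin tubular neighborhood of $\gamma$. Stretch this neighborhood radially onto $D^3\times S^1$, by a diffeomorphism supported in the slight enlargement chosen above. The stretch changes $A_0$ and $A_1$ only by one and the same reparametrization, which we undo. The isotopy is now stationary in $D^3\times S^1$ and otherwise lies in $E$. It therefore defines an isotopy from $D_0$ to $D_1$ away from $G$.
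\end{proof}

We need the following case of Kosanovi\'c's main theorem on circles and the corollary that follows it.

\begin{theorem}[{\cite[Section 1.2]{K}}]\label{circles}
Let $\gamma$ be an embedded circle in the interior of an oriented $4$-manifold $Y$, and put $\Gamma=\pi_1(Y)$. There are a subgroup $R_\gamma\subset\Z[\Gamma\setminus1]$ and an isomorphism
$$\Dax:\ \ker\big(\pi_1(\Emb(S^1,Y),\gamma)\to\pi_1(\Imm(S^1,Y),\gamma)\big)\longrightarrow\Z[\Gamma\setminus1]/R_\gamma$$
with the following properties.
\begin{enumerate}
\item[(a)] Suppose that a loop has a generic null-homotopy through immersed circles that all meet a fixed ball around the basepoint in a fixed arc. Then its image under $\Dax$ is the signed count of the double points in the complementary $2$-parameter family of arcs. Each double point is labelled by its element of $\Gamma$, with the two preimages ordered along the arc.
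\item[(b)] The subgroup $R_\gamma$ contains $\bar g+g\bar\gamma$ for every $g\in\Gamma$, where terms equal to $1$ are omitted.
\end{enumerate}
\end{theorem}

The subgroup $R_\gamma$ is described explicitly in \cite{K}. It is generated by the image of the Dax homomorphism of the punctured manifold $Y$, together with one element for each class in $\pi_2(Y)$ fixed by $\gamma$.

\begin{definition}\label{daxG}
Suppose that $D_0$ and $D_1$ are homotopic away from $G$. Then $\ell(D_0,D_1)$ is null-homotopic in $\Map(S^1,Y)$. By Smale \cite{Sm}, the homotopy fiber of $\Imm(S^1,Y)\to\Map(S^1,Y)$ is the simply-connected space $\Map(S^1,S^3)$, so the loop is also null-homotopic in $\Imm(S^1,Y)$. We define the \bit{Dax invariant relative to $G$} to be
$$\Dax_G(D_0,D_1)=\Dax(\ell(D_0,D_1))\in\Z[\pi_1(X-G)\setminus1]/R_\gamma.$$
\end{definition}

\begin{proof}[Proof of Theorem \ref{general}]
Both conditions in the theorem imply that the disks are homotopic away from $G$, so assume this. The number $e(D_i)$ is the intersection number of $D_i$ with a push-off extending the boundary framing. It therefore depends only on the homotopy class, and $e(D_0)=e(D_1)$. By Theorem \ref{circles}, the invariant $\Dax_G(D_0,D_1)$ vanishes if and only if $\ell(D_0,D_1)=1$. Lemma \ref{cerf} completes the proof.
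\end{proof}

The invariant $\Dax_G$ can be read off from the double curves of a homotopy supported in the manifold $M$ of Section \ref{modify}. For such a homotopy $h$, let $\Delta_M(h)\in\Z[\pi_1(X-G)\setminus1]$ denote $\Delta$ of the homotopy $h|_Q$ between disks in $M$.

\begin{lemma}\label{compare}
If $h$ is a homotopy from $D_0$ to $D_1$ supported in $M$, then $\Dax_G(D_0,D_1)$ is represented by $\pm\Delta_M(h)$. If $G$ is $\pi_1$-negligible, then $\Delta_M(h)=\Delta(h)$.
\end{lemma}

\begin{proof}
Each $h_t$ determines a map of an annulus into $Y$, and for generic $h$ its circles are immersed. These circles give a homotopy from $\ell(D_0,D_1)$ to $\ell(D_0,D_0)$. The latter loop is a path followed by its reverse, so it contracts through embedded circles.

Extend $\alpha$ radially to $\gamma$. All of the circles at a given level $s$ meet a small ball around $\alpha(s)$ in the same short arc. Choose an ambient isotopy $f_s$ of $Y$, for $s\in[\delta,1]$ and with $f_1=\mathrm{id}$, that slides this ball and arc along $\alpha$ to the ball and arc at level $1$. Apply $f_s$ to every circle at level $s$. This changes neither the class of the loop nor the double points and their labels, and it produces a null-homotopy as in Theorem \ref{circles}(a). The double points are those of the family of angular arcs of $Q$ under $h$. By Section \ref{prelim}, their signed count is $\pm\Delta_M(h)$.

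For the last statement, all of the double curves of $h$ come from pairs of points in $Q$. Their winding numbers are the same in $Q$ as in $D^2$, because the inclusion induces a degree one map between the spaces of pairs of distinct points. The labels also agree, since $\pi_1(M)=\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negligible}]
The implications $(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$ follow from the definitions. Assume $(1)$. By Lemma \ref{improve}, after an isotopy away from $G$ there is a homotopy $h$ supported in $M$ with $\Delta(h)=\mathcal D(\omega)$. By Lemma \ref{compare}, the invariant $\Dax_G(D_0,D_1)$ is represented by $\pm\mathcal D(\omega)$. Since $G$ is $\pi_1$-negligible, its meridian $\gamma$ is trivial in $\pi_1(Y)=\pi$. Theorem \ref{circles}(b) now says that $R_\gamma$ contains $g+\bar g$ for every $g\neq1$, and so it contains $\mathcal D(\omega)$. Hence $\Dax_G(D_0,D_1)=0$, and Theorem \ref{general} gives $(4)$.

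For the final statement, form $M$ using the disk $D_0$. A sphere $S^2\times\{\mathrm{pt}\}\subset\partial\nu G$ that misses $\nu\alpha$ is a dual for $D_0|_Q$ lying in $\partial M$. By \cite[Theorem 1.5]{KT}, when there is a boundary dual, every element of $\Z[\pi\setminus1]$ fixed by $g\mapsto\bar g$ represents the Dax invariant of some disk homotopic to the given one. Apply this in $M$ to a sum of elements of $T$, and extend the resulting disk by $D_0$ outside $Q$. This gives a disk $D_1$ with dual $G$ for which $\fq(D_0,D_1)$ is represented by the chosen sum.
\end{proof}

\begin{remark}
By \eqref{tube}, we have $\fq(D,D_\omega)=0$ for every $\omega$. So if $D$ has a $\pi_1$-negligible dual, then every self-referential disk $D_\omega$ is isotopic to $D$. For a general dual, the relation $\bar g+g=0$ that removes the tubes is replaced by $\bar g+g\bar\gamma=0$, and Theorem \ref{counter} shows that the tubes can survive even when their Dax invariant vanishes.
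\end{remark}

\begin{question}\label{q}
Let $D_0$ and $D_1$ be homotopic disks with a common dual that is not $\pi_1$-negligible. Does the full bordism class of the double curves of a homotopy, taken modulo self-homotopies, decide whether they are isotopic in $X$? The extended Dax invariant records only part of this class. When the disks are not homotopic away from $G$, Theorem \ref{general} produces no isotopy, and we do not know the answer even if $X$ is simply-connected.
\end{question}

\begin{thebibliography}{99}

\bibitem{CK} J. C. Cha and B. Kim, \emph{Light bulb smoothing for topological surfaces in 4-manifolds}, arXiv:2303.12857.

\bibitem{D} J.-P. Dax, \emph{\'Etude homotopique des espaces de plongements}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{5} (1972), 303--377.

\bibitem{FQ} M. H. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{G1} D. Gabai, \emph{The 4-dimensional light bulb theorem}, J. Amer. Math. Soc. \textbf{33} (2020), 609--652.

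\bibitem{G2} D. Gabai, \emph{Self-referential discs and the light bulb lemma}, Comment. Math. Helv. \textbf{96} (2021), 483--513.

\bibitem{HQ} A. Hatcher and F. Quinn, \emph{Bordism invariants of intersections of submanifolds}, Trans. Amer. Math. Soc. \textbf{200} (1974), 327--344.

\bibitem{HW} A. Hatcher and J. Wagoner, \emph{Pseudo-isotopies of compact manifolds}, Ast\'erisque \textbf{6} (1973).

\bibitem{K} D. Kosanovi\'c, \emph{On homotopy groups of spaces of embeddings of an arc or a circle: the Dax invariant}, Trans. Amer. Math. Soc. \textbf{377} (2024); arXiv:2111.03041.

\bibitem{KT} D. Kosanovi\'c and P. Teichner, \emph{A new approach to light bulb tricks: disks in 4-manifolds}, Duke Math. J. \textbf{173} (2024); arXiv:2209.12015.

\bibitem{KT2} D. Kosanovi\'c and P. Teichner, \emph{A space level light bulb theorem in all dimensions}, Comment. Math. Helv. \textbf{99} (2024), 799--860.

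\bibitem{LWXZ} J. Lin, W. Wu, Y. Xie and B. Zhang, \emph{Dax invariants, light bulbs, and isotopies of symplectic structures}, arXiv:2501.16083.

\bibitem{Liu} Y. Liu, \emph{Barbell twists are natural}, arXiv:2608.02801.

\bibitem{ST} R. Schneiderman and P. Teichner, \emph{Homotopy versus isotopy: spheres with duals in 4-manifolds}, Duke Math. J. \textbf{171} (2022); arXiv:1904.12350.

\bibitem{S} H. R. Schwartz, \emph{A 4-dimensional light bulb theorem for disks}, arXiv:2109.13397.

\bibitem{Sm} S. Smale, \emph{Regular curves on Riemannian manifolds}, Trans. Amer. Math. Soc. \textbf{87} (1958), 492--512.

\bibitem{W} J. H. C. Whitehead, \emph{A certain exact sequence}, Ann. of Math. (2) \textbf{52} (1950), 51--110.

\end{thebibliography}

\end{document}
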